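\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\sD}{s\mathcal{D}}
\newcommand{\sE}{s\mathcal{E}}
\newcommand{\sG}{s\mathcal{G}}
\newcommand{\sEt}{s\widetilde{\mathcal{E}}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

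\title{The classifying space of simple maps of polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the ordinary category of compact polyhedra and PL maps with
contractible point inverses classifies PL Serre fibrations, as proposed by
Hatcher in 1975. This was known for simplicial complexes and for a simplicial
category of polyhedra. As applications, we identify the stable PL
$h$-cobordism space with the nerve of an ordinary category of polyhedra, and we
show that semialgebraic, subanalytic and o-minimal geometry give the same
classifying space.
\end{abstract}

\section*{Introduction}

A PL map of compact polyhedra is \emph{simple} if its point inverses are
contractible. Cohen showed that such maps are simple homotopy equivalences
\cite{Co}. They form a category $\sE$, whose connected components are the simple
homotopy types. Hatcher's higher simple homotopy theory \cite{Ha} studies the
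whole classifying space $B\sE$, with the aim of understanding spaces of
$h$-cobordisms. The link with geometry is the statement
\cite[Prop.~2.5]{Ha} that $B\sE$ is homotopy equivalent to the classifying space
$\mathcal{S}$ of PL Serre fibrations with compact fibres.

Later authors have treated this statement as a conjecture (see
\cite[\S1.1]{Mn}), and have proved it after changing the category. Steinberger
\cite{St} did so for ordered simplicial complexes and simple \emph{simplicial}
maps. Lurie's notes \cite{Lu} treat further combinatorial models, including
finite posets.

In their proof of the stable parametrized $h$-cobordism theorem, Waldhausen,
Jahren and Rognes \cite{WJR} place Hatcher's category between two others:
\[ \sD \xrightarrow{\ r\ } \sE \xrightarrow{\ \tilde n\ } \sEt_\bullet . \]
Here $\sD$ consists of finite non-singular simplicial sets and simple maps, and
$\sEt_\bullet$ is a simplicial category of families of polyhedra. They prove that
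the composite is a homotopy equivalence \cite[Thm.~1.2.6]{WJR}. This exhibits
$B\sD$ as a homotopy retract of $B\sE$. To our knowledge, it has remained open
whether $r$ and $\tilde n$ are themselves homotopy equivalences.

The difficulty is that a diagram of PL maps usually cannot be triangulated. For
instance, a PL homeomorphism of $[0,1]$ with slope $2$ at $0$ is not a simplicial
automorphism of any triangulation. If one restricts to isomorphisms, the
comparison is in fact false. The product of the absolute values of the two
endpoint slopes maps the PL homeomorphism group of $[0,1]$ onto $\R_{>0}$,
whereas finite simplicial sets have finite automorphism groups. Our main result
says that no invariant of this kind survives, in any degree, once all simple maps
are allowed.

\begin{theorem*}[cf.~Corollary~\ref{cor:hatcher} and Theorem~\ref{thm:relative}]
The functors $r$ and $\tilde n$ are homotopy equivalences, and
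$B\sE\simeq\mathcal{S}$. For every finite non-singular simplicial set $X$, the
relative versions
\[ \sD^h(X)\xrightarrow{\ r\ }\sE^h(|X|)\xrightarrow{\ \tilde n\ }\sEt^h_\bullet(|X|) \]
are also homotopy equivalences.
\end{theorem*}

We do not try to make maps simplicial. We ask only that they send open simplices
into open simplices, which can be arranged by refining the source. Such a map
induces a \emph{carrier map} of face posets. The main step, the Carrier Lemma
(Theorem~\ref{thm:carrier}), connects a simple map to its carrier map by a
natural zig-zag of simple maps. Its proof never triangulates a map, so it applies
beyond PL topology. Besides the theorem above, we obtain:
\begin{itemize}
\item the equivalence of $\sE$ with its semialgebraic, subanalytic and o-minimal
  analogues, even with a bound on dimension (Corollary~\ref{cor:geometries});
\item a countable model for the classifying space of the discrete monoid of
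  simple self-maps of a polyhedron (Corollary~\ref{cor:monoid});
\item a description of the stable PL $h$-cobordism space of a manifold $M$ as the
  nerve of the ordinary category $\sE^h(M)$ (Corollary~\ref{cor:hcob}).
\end{itemize}

\paragraph{Organization and conventions.}
Section~\ref{sec:prelim} fixes the setting and shows that choosing triangulations
does not change classifying spaces. Section~\ref{sec:carrier} proves the Carrier
Lemma, and Section~\ref{sec:consequences} deduces the results above. Three
elementary geometric facts are proved in Appendix~\ref{sec:appendix}. A functor
is called a \emph{homotopy equivalence} if it induces one on classifying spaces.
Contractible spaces are non-empty.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Size.}
All categories below are essentially small, and we pass to small models when
taking nerves. Abstract compact polyhedra are regarded as subsets of Euclidean
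spaces by choosing a PL embedding of each.

\begin{definition}
A \emph{geometry} $\G$ is a class of compact subsets of the spaces $\R^n$, called
\emph{tame sets}, with the following properties.
\begin{enumerate}
\item[(G1)] Every compact polyhedron is tame.
\item[(G2)] Tame sets are closed under finite unions, intersections, products,
  and images under affine maps.
\item[(G3)] Given tame sets $B_1,\dots,B_m\subseteq K$ with $K$ tame, there are a
  finite simplicial complex $X$ and a homeomorphism $h\colon|X|\to K$ with tame
  graph such that each $h^{-1}(B_i)$ is a subcomplex.
\end{enumerate}
A \emph{tame map} is a continuous map of tame sets whose graph is tame. It is
\emph{simple} if its point inverses are contractible.
\end{definition}

By (G2), composites and products of tame maps are tame, and so are images and
preimages of tame sets under tame maps.

\begin{example}
Compact polyhedra form a geometry, whose tame maps are the PL maps. The compact
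sets definable with parameters in an o-minimal expansion of the real field form a
geometry, by the triangulation theorem \cite[Ch.~8]{vdD}. This includes the
compact semialgebraic sets and the compact subanalytic sets.
\end{example}

We fix a geometry $\G$. A reader interested only in Hatcher's statement may read
``tame'' as ``PL'' throughout.

\begin{proposition}\label{prop:simple}
Let $f\colon K\to L$ be simple.
\begin{enumerate}
\item For every tame $A\subseteq L$, the map $f^{-1}(A)\to A$ is a homotopy
  equivalence.
\item A tame map $g\colon L\to M$ is simple if and only if $gf$ is simple.
\end{enumerate}
\end{proposition}

\begin{proof}
By Smale's Vietoris theorem \cite{Sm}, a map of compact triangulable spaces whose
point inverses are contractible and locally contractible is a homotopy
equivalence. Tame sets are triangulable, so this gives (1). For (2), apply (1) to
the point inverses of $g$.
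\end{proof}

Thus tame sets and simple maps form a category $\sG$. If $\PP$ is a class of tame
sets closed under tame homeomorphism, we write $\sG_\PP$ for the corresponding
full subcategory. For a compact polyhedron $K$, the objects of $\sG^h(K)$ are the
tame embeddings $K\to L$ that are homotopy equivalences, and the morphisms are
the simple maps under $K$. In the PL geometry we write $\sE$ and $\sE^h(K)$.

A simplicial set $X$ is \emph{non-singular} if each non-degenerate simplex
$\Delta^n\to X$ is injective. Finite non-singular simplicial sets realize to
compact polyhedra, and their maps realize to PL maps. Let $\sD$ be the category
of finite non-singular simplicial sets and maps with simple realization. Let
$\sD_\PP$ be its full subcategory on those $X$ with $|X|\in\PP$. The objects of
$\sD^h(X)$ are the injective weak equivalences $X\to Y$ with $Y$ finite and
non-singular, and its morphisms are the simple maps under $X$. We denote all the
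realization functors by $r$.

In degree $q$, the simplicial category $\sEt_\bullet$ consists of PL Serre
fibrations $E\to\Delta^q$ of compact polyhedra and simple PL maps over
$\Delta^q$. In $\sEt^h_\bullet(K)$, each object also carries a PL embedding
$K\times\Delta^q\to E$ over $\Delta^q$ that is a homotopy equivalence, and
morphisms respect it. The functor $\tilde n$ is the inclusion of degree zero.
Finally, $\mathcal{S}$ is the realization of the simplicial set whose
$q$-simplices are the compact polyhedra $E\subseteq\Delta^q\times\R^\infty$ that
project to $\Delta^q$ by a Serre fibration. We use the following known results.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Thm.~1]{St}.)} The category of finite ordered simplicial
  complexes and simple order-preserving simplicial maps has classifying space
  homotopy equivalent to $\mathcal{S}$.
\item \textup{(\cite[Thm.~1.2.6]{WJR}.)} The composite
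  $\tilde nr\colon\sD\to\sEt_\bullet$ is a homotopy equivalence. So is
  $\tilde nr\colon\sD^h(X)\to\sEt^h_\bullet(|X|)$, for every finite non-singular
  $X$.
\item \textup{(\cite[Thm.~1.1.8]{WJR}.)} The stable PL $h$-cobordism space
  $\mathcal{H}^{PL}(M)$ of a compact PL manifold $M$ is homotopy equivalent to
  $B\sEt^h_\bullet(M)$.
\end{enumerate}
\end{theorem}

\begin{definition}
A \emph{triangulation} of a tame set $K$ is the set $T$ of images of the closed
non-degenerate simplices under some tame homeomorphism $|X|\to K$, with $X$
finite and non-singular. We call its elements \emph{cells} and order them by
inclusion. The open cells $\sigma^\circ$ partition $K$, and $\sigma(x)$ denotes
the smallest cell containing $x\in K$.

A tame map $f\colon(K,T)\to(L,S)$ is \emph{stratified} if it sends each open cell
into an open cell. Its \emph{carrier map} $f_\#\colon T\to S$ is then defined by
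$f(\sigma^\circ)\subseteq(f_\#\sigma)^\circ$. We say that $T'$ \emph{refines} $T$
if $\id\colon(K,T')\to(K,T)$ is stratified, and we call this map a
\emph{refinement}.
\end{definition}

By continuity $f(\sigma)\subseteq f_\#\sigma$, so $f_\#$ preserves order. Clearly
$(gf)_\#=g_\#f_\#$. For PL ball complexes, this functor to posets appears in
\cite[\S2]{Mn}.

Given finitely many tame maps from $K$ to triangulated sets, we can apply (G3) to
the preimages of all cells. This yields a triangulation of $K$ for which all the
maps are stratified. In particular, any two triangulations have a common
refinement.

Let $\C$ be either $\sG_\PP$ or $\sG^h(K)$. In the second case, fix a linear
triangulation $R$ of $K$ as a simplicial complex, and regard $K$ as a subset of
each object $L$. A triangulation $T$ of $L$ is \emph{adapted} if $K$ is a union of
cells and $T_K=\{\sigma\in T:\sigma\subseteq K\}$ refines $R$. Adapted
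triangulations exist by (G3), and their refinements are adapted. In the first
case we call every triangulation adapted. Let $\C^\Delta$ be the category of
objects of $\C$ with an adapted triangulation, and of those morphisms of $\C$
that are stratified.

To compare $\C^\Delta$ with $\C$, we use the dual of the Derived Mapping Space
Lemma of Arakawa, Carranza and Kapulkin, which extends \cite[Thm.~7.2.8]{Ci}.

\begin{theorem}[{\cite[Thm.~2.2]{ACK}}]\label{thm:dmsl}
Let $\WW$ be a subcategory of a category $\mathcal{A}$. Let $(X_i\to X)_{i\in I}$
be a diagram in $\mathcal{A}/X$ such that $BI$ is contractible and each
$X_i\to X$ lies in $\WW$. If the functor
$\hocolim_{I^{\mathrm{op}}}\mathcal{A}(X_i,-)$ sends $\WW$ to equivalences, then it
is equivalent, under $\mathcal{A}(X,-)$, to the mapping space functor
$\mathcal{A}[\WW^{-1}](X,-)$ of the $\infty$-categorical localization.
\end{theorem}

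\begin{proposition}\label{prop:forget}
The forgetful functor $U\colon\C^\Delta\to\C$ is the $\infty$-categorical
localization at the refinements. In particular, it is a homotopy equivalence.
\end{proposition}

\begin{proof}
Let $\WW$ be the subcategory of refinements, and fix an object $(L,T)$. The
refinements $T'$ of $T$ form a cofiltered poset, which has contractible nerve.
Every morphism $L\to M$ of $\C$ is stratified for a given triangulation $S$ of $M$
and some $T'$. Hence
\[ \colim_{T'}\ \C^\Delta\big((L,T'),(M,S)\big)=\C(L,M). \]
This colimit is filtered, so it is a homotopy colimit. As a functor of $(M,S)$,
it inverts $\WW$. Theorem~\ref{thm:dmsl} now gives an equivalence
$\C^\Delta[\WW^{-1}]((L,T),-)\simeq\C(L,U(-))$ taking the identity to the
identity. By the Yoneda lemma, it is the map induced by $U$. So
$\C^\Delta[\WW^{-1}]\to\C$ is fully faithful, and it is surjective on objects.
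The last claim holds because localization preserves classifying spaces.
\end{proof}

\section{The Carrier Lemma}\label{sec:carrier}

For a finite poset $P$, let $NP$ be its nerve and $|P|$ the realization. A point
$y\in|P|$ is a convex combination, with positive coefficients, of the elements of
a chain. We write $\min y$ and $\max y$ for the least and greatest elements of
this chain.

If $T$ triangulates $K$, then barycentric subdivision gives a tame homeomorphism
$|T|\cong K$. It is not natural for stratified maps. We replace it by a natural
correspondence, built from the classical products of a cell with its dual cone.

\begin{definition}
For a triangulated tame set $(K,T)$, put
\[ W(K,T)=\{(x,y)\in K\times|T| : x\in\min y\}
        =\bigcup_{\sigma\in T}\sigma\times|T_{\geq\sigma}|. \]
For a stratified map $f\colon(K,T)\to(L,S)$, let
$W(f)\colon W(K,T)\to W(L,S)$ be the restriction of $f\times|f_\#|$.
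\end{definition}

The map $W(f)$ is well defined because
$f(\min y)\subseteq f_\#(\min y)=\min(|f_\#|y)$. The two projections give a
commutative diagram of tame maps
\begin{equation}\label{eq:span}
\begin{tikzcd}
K \ar[d,"f"'] & W(K,T) \ar[l,"p"'] \ar[r,"q"] \ar[d,"W(f)"] & {|T|} \ar[d,"{|f_\#|}"] \\
L & W(L,S) \ar[l,"p"'] \ar[r,"q"] & {|S|.}
\end{tikzcd}
\end{equation}
The horizontal maps are simple, since $p^{-1}(x)\cong|T_{\geq\sigma(x)}|$ is a
cone and $q^{-1}(y)\cong\min y$ is a ball.

\begin{theorem}[Carrier Lemma]\label{thm:carrier}
If $f\colon(K,T)\to(L,S)$ is stratified and simple, then $W(f)$ and $|f_\#|$ are
simple.
\end{theorem}

We fix such an $f$ for the rest of the section. We first place the point inverses
of $W(f)$ in a larger family of spaces, on which we can argue by induction.

For $\tau\in S$, put $T_\tau=f_\#^{-1}(\tau)$. For a non-empty chain
$\bt=(\tau_0<\dots<\tau_k)$ in $S$ and an arbitrary subset $B\subseteq K$, define
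\begin{align*}
F(\bt)&=\{(y_0,\dots,y_k)\in|T_{\tau_0}|\times\dots\times|T_{\tau_k}| :
          \max y_{i-1}<\min y_i\text{ for }1\le i\le k\},\\
H(B;\bt)&=\{(x,y_0,\dots,y_k)\in B\times F(\bt) : x\in\min y_0\}.
\end{align*}
For the empty chain, put $H(B;\varnothing)=B$. Let $\bt'$ denote the chain
obtained from $\bt$ by deleting $\tau_0$.

The space $F(\bt)$ is a subcomplex of the product cell complex, because passing to
a face can only lower $\max y_i$ and raise $\min y_i$. On the interior of a closed
cell $e$ of $F(\bt)$, the function $\min y_0$ has a constant value
$m(e)\in T_{\tau_0}$. On all of $e$ we have $\min y_0\supseteq m(e)$. Therefore
\[ H(B;\bt)=\bigcup_e\,(B\cap m(e))\times e . \]
In particular, $H(B;\bt)$ is tame whenever $B$ is.

\begin{lemma}\label{lem:fibre}
Let $(z,w)\in W(L,S)$, and write $w=\sum_i t_i\tau_i$ with $\tau_0<\dots<\tau_k$
and all $t_i>0$. Then $W(f)^{-1}(z,w)$ is homeomorphic to $H(f^{-1}(z);\bt)$.
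\end{lemma}

\begin{proof}
A point $y\in|T|$ over $w$ can be written uniquely as $\sum_i t_iy_i$ with
$y_i\in|T_{\tau_i}|$. Conversely, such a sum is a point of $|T|$ exactly when the
supports of the $y_i$ together form a chain. Since $f_\#$ preserves order, this
means that $(y_0,\dots,y_k)\in F(\bt)$. In that case $\min y=\min y_0$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $\bt$ be non-empty and $B\subseteq B'\subseteq K$. If
$B\cap\sigma\to B'\cap\sigma$ is a weak equivalence for every
$\sigma\in T_{\tau_0}$, then so is $H(B;\bt)\to H(B';\bt)$.
\end{lemma}

\begin{proof}
Build $F(\bt)$ one cell at a time, in order of dimension, and filter $H(B;\bt)$ by
the preimages of the resulting subcomplexes. The step corresponding to $e$ is a
pushout along the closed Hurewicz cofibration
\[ (B\cap m(e))\times\partial e\ \hookrightarrow\ (B\cap m(e))\times e. \]
The same holds for $B'$. The claim follows by induction from the gluing lemma for
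weak equivalences.
\end{proof}

\begin{lemma}\label{lem:shorten}
Let $\bt$ be non-empty and let $B\subseteq f^{-1}(\tau_0^\circ)$ be tame. Then the
map $H(B;\bt)\to H(B;\bt')$ that forgets $y_0$ is simple.
\end{lemma}

\begin{proof}
The map is well defined, since $\min y_0\subseteq\min y_1$ when $k\geq1$. Its
point inverse over $(x,y_1,\dots,y_k)$ is the realization of the poset
\[ \{\sigma\in T_{\tau_0} : \sigma(x)\leq\sigma<\min y_1\}, \]
where the upper bound is omitted if $k=0$. As $f(x)\in\tau_0^\circ$, we have
$\sigma(x)\in T_{\tau_0}$. If $k\geq1$, then $x\in\min y_1$ gives
$\sigma(x)\leq\min y_1$, and the inequality is strict because the two cells have
different images under $f_\#$. So $\sigma(x)$ is a least element of the poset.
\end{proof}

Lemma~\ref{lem:shorten} shortens the chain, but only over the open cell
$\tau_0^\circ$. Over open subsets of $L$, Lemma~\ref{lem:glue} lets us discard the
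boundary of $\tau_0$. The induction therefore alternates between open and compact
subsets.

\begin{proposition}\label{prop:induction}
For every chain $\bt$ in $S$ and every tame $A\subseteq L$, the map
\[ \varphi_{A,\bt}\colon H(f^{-1}A;\bt)\longrightarrow A\cap\tau_0,
   \qquad (x,y_0,\dots,y_k)\longmapsto f(x), \]
is a weak equivalence. Here $\tau_0$ is read as $L$ if $\bt$ is empty.
\end{proposition}

\begin{proof}
The formula defines $\varphi_{A,\bt}$ for arbitrary subsets $A\subseteq L$. We
induct on the length of $\bt$. The case of the empty chain is
Proposition~\ref{prop:simple}(1). Let $\bt$ be non-empty, and assume the result
for $\bt'$.

\emph{Step 1: $\varphi_{O,\bt}$ is a weak equivalence for every open
$O\subseteq L$.} Put $V=O\cap\tau_0^\circ$. If $k\geq1$ then $V\subseteq\tau_1$,
so in all cases the target of $\varphi_{V,\bt'}$ is $V$. Consider the commutative
diagram
\[ \begin{tikzcd}
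H(f^{-1}O;\bt) \ar[d,"\varphi_{O,\bt}"'] &
H(f^{-1}V;\bt) \ar[l,"a"'] \ar[r,"c"] \ar[d,"\varphi_{V,\bt}"] &
H(f^{-1}V;\bt') \ar[d,"\varphi_{V,\bt'}"] \\
O\cap\tau_0 & V \ar[l] \ar[r,equal] & V,
\end{tikzcd} \]
where $a$ is the inclusion and $c$ forgets $y_0$.

The inclusion $V\to O\cap\tau_0$ is a homotopy equivalence by
Lemma~\ref{lem:interior}. Let $\sigma\in T_{\tau_0}$. Since
$f(\sigma)\subseteq\tau_0$ and $V$ is open in $\tau_0$, both $\sigma\cap f^{-1}V$
and $\sigma\cap f^{-1}O$ are open in $\sigma$. Since
$f(\sigma^\circ)\subseteq\tau_0^\circ$, they have the same intersection with
$\sigma^\circ$. Lemmas~\ref{lem:interior} and~\ref{lem:glue} show that $a$ is a
weak equivalence.

An open subset of an open simplex is exhausted by compact polyhedra. Hence there
are tame sets $A_1\subseteq A_2\subseteq\dots\subseteq V$ such that every compact
subset of $V$ lies in some $A_j$. Over each $A_j$, the map $c$ is simple by
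Lemma~\ref{lem:shorten}, and $\varphi_{V,\bt'}$ is a weak equivalence by the
inductive hypothesis. Every compact subset of the source or target of either map
lies over some $A_j$. So $c$ and $\varphi_{V,\bt'}$ are weak equivalences. The
diagram now shows that $\varphi_{O,\bt}$ is one as well.

\emph{Step 2: passage to a tame set $A$.} Put $B=f^{-1}A$. We use the good
neighbourhoods of Lemma~\ref{lem:good}, with respect to $S$ in $L$ and to $T$ in
$K$. Choose a good neighbourhood $O_1$ of $A$, and then a good neighbourhood
$N\subseteq f^{-1}O_1$ of $B$. The set $L\setminus f(K\setminus N)$ is open and
contains $A$. So there is a good neighbourhood $O_2\subseteq O_1$ of $A$ with
$f^{-1}O_2\subseteq N$. We obtain inclusions
\[ H(B;\bt)\xrightarrow{\ \alpha\ }H(f^{-1}O_2;\bt)\xrightarrow{\ \beta\ }
   H(N;\bt)\xrightarrow{\ \gamma\ }H(f^{-1}O_1;\bt). \]
The composite $\beta\alpha$ is a weak equivalence by Lemma~\ref{lem:glue}. Both
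$O_1\cap\tau_0$ and $O_2\cap\tau_0$ deformation retract to $A\cap\tau_0$, so
$\gamma\beta$ is a weak equivalence by Step~1. By the two-out-of-six property,
$\alpha$ is a weak equivalence. Finally, $\varphi_{O_2,\bt}\circ\alpha$ is the
composite of $\varphi_{A,\bt}$ with the equivalence
$A\cap\tau_0\to O_2\cap\tau_0$. Hence $\varphi_{A,\bt}$ is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:carrier}]
In the notation of Lemma~\ref{lem:fibre}, we have $z\in\min w=\tau_0$.
Proposition~\ref{prop:induction} with $A=\{z\}$ shows that $W(f)^{-1}(z,w)$ is
weakly contractible. Being tame, it is contractible. Thus $W(f)$ is simple. In
\eqref{eq:span}, the maps $q$ and $|f_\#|\circ q=q\circ W(f)$ are then simple, so
$|f_\#|$ is simple by Proposition~\ref{prop:simple}(2).
\end{proof}

\section{Consequences}\label{sec:consequences}

We begin with the absolute comparison. The correspondence $W$ preserves
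homeomorphism types, so the comparison holds for every class $\PP$.

\begin{theorem}\label{thm:absolute}
Let $\G$ be a geometry and $\PP$ a class of tame sets closed under tame
homeomorphism. Then $r\colon\sD_\PP\to\sG_\PP$ is a homotopy equivalence. The same
is true with finite ordered simplicial complexes in place of finite non-singular
simplicial sets.
\end{theorem}

\begin{proof}
If $K\in\PP$, then $|T|$ and $W(K,T)$ lie in $\PP$, the latter by
Lemma~\ref{lem:homeo}. By the Carrier Lemma, we therefore have functors
\[ W\colon\sG_\PP^\Delta\to\sG_\PP,\qquad
   \Phi\colon\sG_\PP^\Delta\to\sD_\PP,\quad \Phi(K,T)=NT. \]
Diagram \eqref{eq:span} gives natural transformations
$U\Leftarrow W\Rightarrow r\Phi$. By Proposition~\ref{prop:forget}, the composite
$r\Phi$ is a homotopy equivalence. In particular, $\Phi$ has a left homotopy
inverse.

For $X\in\sD_\PP$, the poset $X^\#$ of non-degenerate simplices is a triangulation
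of $|X|$, and realizations of simplicial maps are stratified. This defines a
functor $\tilde r\colon\sD_\PP\to\sG_\PP^\Delta$ with $\Phi\tilde r(X)=N(X^\#)$.
For non-singular $X$, this nerve is the barycentric subdivision
$\operatorname{Sd}X$. The last vertex map $\operatorname{Sd}X\to X$ is natural and
simple \cite[\S2.2]{WJR}. Hence $\tilde r$ is a right homotopy inverse of $\Phi$.
It follows that $\Phi$ is a homotopy equivalence, and then so is $r$.

The nerve $NT$ is an ordered simplicial complex, and carrier maps and last vertex
maps preserve order. So the same proof applies to ordered simplicial complexes.
\end{proof}

\begin{corollary}\label{cor:hatcher}
The functors $r\colon\sD\to\sE$ and $\tilde n\colon\sE\to\sEt_\bullet$ are homotopy
equivalences, and $B\sE\simeq\mathcal{S}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:absolute} to the class of all compact polyhedra, and use
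parts (1) and (2) of Theorem~\ref{thm:known}.
\end{proof}

In semialgebraic geometry even a single map need not be triangulable.
Nevertheless, the classifying space is unchanged.

\begin{corollary}\label{cor:geometries}
For every geometry $\G$, the inclusion $\sE\to\sG$ is a homotopy equivalence. For
every $n$, so is its restriction to the full subcategories of objects of
dimension at most $n$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:absolute} compares source and target, compatibly, with the same
subcategory of $\sD$.
\end{proof}

\begin{corollary}\label{cor:monoid}
For a tame set $K$, the classifying space of the discrete monoid of simple
self-maps of $K$ has the homotopy type of a countable CW complex.
\end{corollary}

\begin{proof}
Let $\PP$ be the tame homeomorphism class of $K$. Then $\sG_\PP$ is equivalent to
the monoid in question, and $\sD_\PP$ is equivalent to a countable category.
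\end{proof}

In particular, the slope homomorphism from the introduction does not extend to
the monoid of simple PL self-maps of $[0,1]$.

We turn to the relative categories. Here $\Phi$ and $W$ must be modified, because
$T_K$ varies with $T$, while the zig-zag has to be constant on $K$.

\begin{proposition}\label{prop:relative}
Let $K$ be a compact polyhedron with its chosen triangulation $R$. Identify $|R|$
with $K$ by the barycentric homeomorphism $b\colon|R|\to K$. There is a functor
$\Phi^+\colon\sG^h(K)^\Delta\to\sD^h(NR)$, given by the same formula for every
geometry, such that $r\Phi^+$ and $U$ are connected by a zig-zag of natural
transformations.
\end{proposition}

\begin{proof}
Let $T$ be an adapted triangulation of $L\supseteq K$. Let $T^+$ be the disjoint
union $T\sqcup R$, ordered by the given orders together with the relations
\[ \sigma<\xi\qquad\text{for }\sigma\in T,\ \xi\in R\text{ with }\sigma\subseteq\xi. \]
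This attaches to $T$ the non-Hausdorff mapping cylinder \cite{BM} of the carrier
map $T_K\to R$. Each element of $T^+$ is a closed ball in $L$, and smaller elements
are contained in larger ones. Define
\[ C=\bigcup_{\xi\in R}\xi\times|R_{\leq\xi}|,\qquad
   W^+(L,T)=\{(x,y)\in L\times|T^+| : x\in\min y\}\ \cup\ C. \]
Thus $C$ is the set of pairs $(x,y)\in K\times|R|$ such that $x$ and $b(y)$ lie in
a common simplex of $R$. Since $\min y\subseteq\max y$, the part of $W^+(L,T)$
over $|R|$ is exactly $C$.

\emph{The projections are simple.} Consider $q\colon W^+(L,T)\to|T^+|$. Its point
inverse over $y\notin|R|$ is the ball $\min y$. Over $y\in|R|$, it is the closed
star of the simplex $\max y$ in the simplicial complex $R$, which is a cone.

Next consider $p\colon W^+(L,T)\to L$. An element of $T^+$ contains $x$ if and only
if it lies in $T^+_{\geq\sigma(x)}$. So for $x\notin K$, the point inverse is the
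cone $|T^+_{\geq\sigma(x)}|$. For $x\in K$, let $\xi(x)$ be the smallest simplex of
$R$ containing $x$. The point inverse is then the union of that cone with the
subdivided closed star of $\xi(x)$. These two subcomplexes meet in the cone
$|R_{\geq\xi(x)}|$, so their union is contractible.

Embed $K$ in $C\subseteq W^+(L,T)$ by $x\mapsto(x,b^{-1}x)$. Then $p$ and $q$ are
simple maps under $K$. As $K\to L$ is a homotopy equivalence, both $W^+(L,T)$ and
$|T^+|$ are objects of $\sG^h(K)$.

\emph{Functoriality.} Let $f\colon(L,T)\to(M,S)$ be a morphism of
$\sG^h(K)^\Delta$, and put $f^+=f_\#\sqcup\id_R$. If $\sigma\subseteq\xi$, then
$f(\sigma^\circ)=\sigma^\circ\subseteq\xi$. Since $\xi$ is a union of cells of $S$,
this gives $f_\#\sigma\subseteq\xi$. Thus $f^+$ preserves order. The product
$f\times|f^+|$ restricts to a map $W^+(f)\colon W^+(L,T)\to W^+(M,S)$, which is the
identity on $C$. We claim that its point inverse over any $(z,w)$ is
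contractible. There are three cases.
\begin{enumerate}
\item The support of $w$ lies in $R$. Then $w$ has only itself as a preimage under
  $|f^+|$. The point inverse lies in $C$, and is a single point.
\item The support of $w$ lies in $S$. Then the point inverse is
  $W(f)^{-1}(z,w)$, which is contractible by the Carrier Lemma.
\item The support of $w$ meets both. Write $w=tw'+(1-t)w''$ with $w'\in|S|$,
  $w''\in|R|$ and $0<t<1$. Then $z\in\min w'$ and
  $\max w'\subseteq\min w''\subseteq K$. The preimages of $w$ are the points
  $ty'+(1-t)w''$ with $y'\in|T|$, $|f_\#|y'=w'$ and $\max y'\subseteq\min w''$. The
  last condition implies $y'\in|T_K|$. Conversely, it follows from $y'\in|T_K|$,
  since then $\max y'=f(\max y')\subseteq\max w'$. So the point inverse is that of
  \[ W(\id_K)\colon W(K,T_K)\to W(K,S_K) \]
  over $(z,w')$. The map $\id_K\colon(K,T_K)\to(K,S_K)$ is simple, and it is
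  stratified because it is a restriction of $f$. The Carrier Lemma applies again.
\end{enumerate}
Hence $W^+(f)$ is simple, and so is $|f^+|$ by Proposition~\ref{prop:simple}(2). We
may therefore define $\Phi^+(L,T)=(NR\to NT^+)$. The maps $p$ and $q$ give the
required natural transformations $U\Leftarrow W^+\Rightarrow r\Phi^+$.
\end{proof}

\begin{theorem}\label{thm:relative}
Let $X$ be a finite non-singular simplicial set and $K=|X|$. Then the functors
\[ \sD^h(X)\xrightarrow{\ r\ }\sE^h(K)\xrightarrow{\ \tilde n\ }\sEt^h_\bullet(K) \]
are homotopy equivalences. So is the inclusion $\sE^h(K)\to\sG^h(K)$, for every
geometry $\G$.
\end{theorem}

\begin{proof}
Choose $R$ as above, and consider first $r\colon\sD^h(NR)\to\sE^h(K)$. It has a
right homotopy inverse by Propositions~\ref{prop:forget} and~\ref{prop:relative}.
It has a left homotopy inverse by Theorem~\ref{thm:known}(2). So it is a homotopy
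equivalence. Consequently $\tilde n$ is one, and so is $\Phi^+$ in the PL geometry.
Applying Theorem~\ref{thm:known}(2) to $X$ now shows that
$r\colon\sD^h(X)\to\sE^h(K)$ is a homotopy equivalence.

For a general geometry, $\Phi^+$ restricts on $\sE^h(K)^\Delta$ to the homotopy
equivalence just found. Hence it has a right homotopy inverse. It also has a left
homotopy inverse, because $r\Phi^+\simeq U$. So $\Phi^+$ and
$r\colon\sD^h(NR)\to\sG^h(K)$ are homotopy equivalences. The latter factors through
$\sE^h(K)$, and the last claim follows.
\end{proof}

Combining this with Theorem~\ref{thm:known}(3) gives our final application.

\begin{corollary}\label{cor:hcob}
For every compact PL manifold $M$, there is a homotopy equivalence
$\mathcal{H}^{PL}(M)\simeq B\sE^h(M)$. \qed
\end{corollary}

\appendix
\section{Triangulations}\label{sec:appendix}

We record the elementary facts used above.

\begin{lemma}\label{lem:interior}
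Let $O'\subseteq O$ be open subsets of a closed ball $\sigma$ with
$O'\cap\sigma^\circ=O\cap\sigma^\circ$. Then $O'\to O$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Both sets are manifolds with boundary, and they have the same interior. By the
existence of collars, the inclusion of the interior of a manifold is a homotopy
equivalence.
\end{proof}

\begin{lemma}\label{lem:good}
Let $T$ triangulate $K$, and let $B\subseteq K$ be tame. Call an open neighbourhood
$N$ of $B$ \emph{good} if $N\cap\sigma$ deformation retracts to $B\cap\sigma$ for
every $\sigma\in T$. Then every neighbourhood of $B$ contains a good one.
\end{lemma}

\begin{proof}
By (G3), we may identify $K$ with a simplicial complex in which $B$ and all
$\sigma\in T$ are subcomplexes. After a barycentric subdivision, $B$ is a full
subcomplex. Let $\lambda\colon K\to[0,1]$ be linear on simplices, with value $0$ on
the vertices of $B$ and $1$ on the other vertices. Then $\lambda^{-1}(0)=B$. By
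compactness, the sets $\lambda^{-1}[0,\varepsilon)$ for $0<\varepsilon<1$ form a
neighbourhood basis of $B$. Each of them deformation retracts to $B$ along join
lines, and this deformation preserves every subcomplex.
\end{proof}

\begin{lemma}\label{lem:homeo}
For every triangulated tame set $(K,T)$, there is a tame homeomorphism
$W(K,T)\cong K$.
\end{lemma}

\begin{proof}
We may assume that $K=|X|$ and $T=X^\#$. Let $b\colon|T|\to K$ be the barycentric
homeomorphism. For $(x,y)\in W(K,T)$, the point $x$ lies in the simplex $\max y$,
and $b(y)$ lies in its interior. So
\[ \mu(x,y)=\tfrac12\big(x+b(y)\big) \]
defines a PL map $W(K,T)\to K$, and $\mu(x,y)$ lies in the interior of $\max y$. By
compactness, it suffices to show that $\mu$ is bijective.

Let $u$ be an interior point of a simplex $\rho$, with barycentric coordinates
$u_v$. Any preimage $(x,y)$ of $u$ has $\max y=\rho$. The vertices of $\min y$ are
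exactly those at which $b(y)$ attains its largest coordinate $m$. The equation
$2u=x+b(y)$ and the condition $x\in\min y$ therefore force
\[ b(y)_v=\min(2u_v,m),\qquad x_v=\max(2u_v-m,0),\qquad \sum_v\min(2u_v,m)=1. \]
As $m$ runs from $0$ to $\max_v2u_v$, the last sum increases continuously and
strictly from $0$ to $2$. So exactly one value of $m$ solves the last equation.
For this value, the first two formulas define a preimage of $u$, which is
therefore unique.
\end{proof}

\begin{thebibliography}{WJR}

\bibitem[ACK]{ACK} K.~Arakawa, D.~Carranza and K.~Kapulkin,
\emph{Derived mapping spaces of $\infty$-categories}, arXiv preprint, 2025.

\bibitem[BM]{BM} J.~A.~Barmak and E.~G.~Minian,
\emph{Simple homotopy types and finite spaces}, Adv. Math. \textbf{218} (2008),
87--104.

\bibitem[Ci]{Ci} D.-C.~Cisinski,
\emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

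\bibitem[Co]{Co} M.~M.~Cohen,
\emph{Simplicial structures and transverse cellularity}, Ann. of Math. (2)
\textbf{85} (1967), 218--245.

\bibitem[vdD]{vdD} L.~van den Dries,
\emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note
Ser.~248, Cambridge University Press, 1998.

\bibitem[Ha]{Ha} A.~E.~Hatcher,
\emph{Higher simple homotopy theory}, Ann. of Math. (2) \textbf{102} (1975),
101--137.

\bibitem[Lu]{Lu} J.~Lurie,
\emph{Algebraic K-theory and manifold topology} (Math 281), lecture notes, Harvard
University, 2014, Lectures 7--12.

\bibitem[Mn]{Mn} N.~Mn\"ev,
\emph{Combinatorial fiber bundles and fragmentation of a fiberwise
PL-homeomorphism}, arXiv:0708.4039.

\bibitem[Sm]{Sm} S.~Smale,
\emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. \textbf{8}
(1957), 604--610.

\bibitem[St]{St} M.~Steinberger,
\emph{The classification of PL fibrations}, Michigan Math. J. \textbf{33} (1986),
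11--26.

\bibitem[WJR]{WJR} F.~Waldhausen, B.~Jahren and J.~Rognes,
\emph{Spaces of PL manifolds and categories of simple maps}, Ann. of Math.
Stud.~186, Princeton University Press, 2013.

\end{thebibliography}

\end{document}
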